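\documentclass[aps,onecolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact disorder exponent of optimal path cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optimal path crack is produced by repeatedly blocking the highest
site of the optimal path across a random landscape, until no path is
left. Simulations have suggested that the final density of blocked
sites decays with the disorder strength as $\beta^{-4/3}$. We prove
that in large two-dimensional systems this density equals $\xi^{-2}$ up
to constant factors, where $\xi$ is the percolation correlation length
at distance $1/\beta$ from the threshold. The exponent is exactly $8/3$
on the triangular lattice, and the decay is faster than $\beta^{-2}$ on
the square lattice. For the bond version of the model we also locate
the crossover to a single crack. In terms of the backbone dimension
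$D_b$ and the correlation length exponent $\nu$, it occurs at
$\beta_\times\sim L^{(2-D_b)/2\nu}$, which gives $L^{0.29}$ in place of
the earlier estimate $L^{0.59}$.
\end{abstract}

\maketitle

When the best route through a disordered medium fails, its load passes
to the best remaining route, which may fail in turn. Andrade, Oliveira,
Moreira and Herrmann \cite{Andrade09} modeled this cascade by the
Optimal Path Crack (OPC). In their simulations a system of size $L$ is
cut by a backbone of dimension $D_b\approx1.22$, and in weak disorder a
positive fraction $\rho_t$ of all sites is blocked. They combined the
effects of size and of the disorder strength $\beta$ in one scaling
law, with $\rho_t\sim\beta^{-\theta}$, $\theta\approx4/3$, and a
crossover to a single crack at $\beta_\times\sim L^{\alpha}$,
$\alpha\approx0.59$. Later work refined $D_b$ \cite{Fehr12}, related
the backbone to bridge lines and watersheds \cite{Schrenk12}, and
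treated correlated landscapes \cite{Oliveira11} and road networks
\cite{Carmona20}. For a single optimal path, scaling arguments give a
crossover length $\beta^{\nu}$, where $\nu$ is the correlation length
exponent of percolation \cite{Buldyrev06}. To our knowledge, the values
of $\theta$ and $\alpha$ have been neither derived nor revised, and
even the positivity of $\rho_t$ rests on simulation.

Two questions therefore remain: ({\it i}) how much damage a large
system takes before it breaks, and ({\it ii}) how strong the disorder
must be for the damage to concentrate on the backbone. In this Letter
we answer the first up to constant factors, and the second, for the
bond model, up to logarithms. Both answers differ from the numerical
estimates. The proofs rely only on established results of planar
percolation, which are stated below.

The substrate is an $L\times L$ lattice, periodic in the horizontal
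direction. It is either the square lattice of Ref.~\cite{Andrade09} or
the triangular lattice, drawn as the square lattice with parallel
diagonals. The sites have independent heights $p_z$, uniform in
$[0,1]$, and energies $\exp[\beta(p_z-1)]$. A common factor does not
affect the process, so we use instead
\[
w(p_z)=\exp[\beta(p_z-p_c)],
\]
where $p_c$ is the percolation threshold. A {\it crossing} is a
self-avoiding path from the bottom row to the top row, and its energy
is the sum over its sites. At each step, the highest site of the
unblocked crossing of least energy is blocked. We write $M_t$ for the
number of blocked sites when no crossing is left, and
$\rho_t=\langle M_t\rangle/L^2$. It is convenient to extend the heights
to the infinite cylinder, although crossings must stay in the sample.

A site is $p$-open if $p_z\le p$, and $p$-closed otherwise. Closed
paths are taken on the matching lattice. Distances are in the maximum
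norm unless stated otherwise. We write $\Lambda(z,R)$ for the box of
radius $R$ around $z$, and $A(z;r,R)$ for the annulus
$r\le|y-z|\le R$. Let $\pi(r,R)$ be the critical four-arm probability,
that is, the probability that two distinct $p_c$-open clusters of this
annulus cross it. Put $\pi(R)=\pi(1,R)$ and $\pi(0)=1$, and define
\begin{equation}
\xi(u)=\min\{R\ge1:\ uR^2\pi(R)\ge1\},\qquad
\delta=\min(1,1/\beta),\qquad \xi=\xi(\delta).
\end{equation}
By Kesten's scaling relation \cite{Kesten87}, $\xi(u)$ is comparable to
the correlation length at $p_c\pm u$. The letters $c$ and $C$ denote
positive constants, independent of $L$ and $\beta$, that may change
from line to line. The sign $\asymp$ means equality up to such factors.

\medskip
{\bf Theorem 1.} {\it On both lattices and for every $\beta>0$,
\begin{equation}
c\,(L/\xi)^2\le\langle M_t\rangle\le C\,(L/\xi)^2 .
\label{main}
\end{equation}
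The lower bound holds for all $L\ge3$, and the upper bound for
$L\ge C(1+\beta)^C$.}
\medskip

The damage is thus extensive at every finite disorder. On the
triangular lattice $\pi(R)\asymp R^{-5/4}$ \cite{Smirnov01,Du22}, so
that for $\beta\ge1$ and $L$ as above
\begin{equation}
\rho_t\asymp\beta^{-8/3}.
\end{equation}
On the square lattice $\theta=2\nu$ if $\nu$ exists. With no such
assumption, Eq.~(\ref{reg}) below gives $\rho_t\le C\beta^{-2-c}$. The
value $4/3$, fitted for $L\le512$, can therefore only be an effective
exponent.

In the bond model the heights sit on the bonds of the square lattice,
and bonds are blocked. A backbone is a minimal set of blocked bonds
that separates bottom from top, and $M_b$ is its size.

\medskip
{\bf Theorem 2.} {\it In the bond model, Theorem 1 holds and the
backbone is unique and independent of $\beta$. For all $\beta>0$ and
$L\ge3$,
\begin{equation}
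\langle M_t-M_b\rangle\le C(\ln L)^C
\left[(L/\xi)^2+(\beta^{-c}+L^{-c})\langle M_b\rangle\right].
\label{cross}
\end{equation}}

The picture behind these results is the following. An optimal path uses
a site only if there is no cheaper way around it. Away from the
backbone, this confines the damage to sites that have height within
about $1/\beta$ of $p_c$ and are pivotal at scale $\xi$. A box of size
$\xi$ contains about one such site. Conversely, the process must reach
a stage at which the optimal path is almost critical, and hence very
tortuous. By then all straighter and cheaper paths have been destroyed,
which requires damage in a positive fraction of the boxes. We now turn
this picture into a proof.

We use two standard facts, valid for the three percolation models
involved \cite{Kesten87,Nolin08}.

(F1) There is $a\in(0,1/2]$ such that, for $1\le r\le R$,
\[
\pi(r,R)\asymp\pi(R)/\pi(r),\qquad \pi(r,R)\ge c\,(r/R)^{2-a},\qquad
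\pi(R)\le CR^{-1-a}.
\]
The second bound comes from the five-arm exponent \cite{KSZ98,Nolin08}.
For the third, see Ref.~\cite{Berg20}.

(F2) The probability that $A(z;r,2r)$ is crossed by a $(p_c-u)$-open
path, or by a $(p_c+u)$-closed path, is at most $Ce^{-cr/\xi(u)}$. If
$u$ is small, $|p-p_c|\le u$ and $r\le\lambda\xi(u)$, then the
probabilities of a $p$-open circuit and of a $p$-closed circuit around
this annulus are both at least some $c(\lambda)>0$.

By (F1), $R^2\pi(R)\ge c(R/r)^ar^2\pi(r)$ for $r\le R$. It follows that
$\sum_{d\le R}d\,\pi(d)\le CR^2\pi(R)$, and that for $\lambda\ge1$ and
$\lambda u\le1$,
\begin{equation}
u\,\pi(\xi(u))\asymp\xi(u)^{-2},\qquad
\xi(u)\le C\lambda^{1/a}\xi(\lambda u),\qquad
cu^{-1/(1-a)}\le\xi(u)\le Cu^{-1/a}.
\label{reg}
\end{equation}
Likewise $u(R)=1/[R^2\pi(R)]$ satisfies $\xi(u(R))\asymp R$.

Call a set of open sites {\it $u$-admissible} if it contains all
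$(p_c-u)$-open sites and only $(p_c+u)$-open sites. Let $F_u(z;r,R)$ be
the event that some $u$-admissible set has two distinct crossing
clusters in $A(z;r,R)$. The next estimate and its proof follow Garban,
Pete and Schramm (Lemma 8.4 of Ref.~\cite{GPS18}), who work on the
triangular lattice. We include the argument to show that it needs only
(F1).

\medskip
{\bf Lemma 1.} {\it There is $\kappa>0$ such that, if
$u\rho^2\pi(\rho)\le\kappa$, then $P[F_u(z;r,R)]\le C\pi(R)/\pi(r)$ for
$1\le r\le R\le\rho$.}

{\it Proof.} We prove the bound with a constant $D$ by induction on
$R-r$. For large $D$ it is trivial when $R\le16r$. Otherwise, take an
admissible set that realizes the event, and reset the sites of
$A(z;4r,R/4)$ one at a time to their states at $p_c$. If two crossing
clusters survive to the end, the critical four-arm event holds in this
middle annulus.

If not, some site $y$ with $|p_y-p_c|\le u$ changes the number of
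crossing clusters. It must touch two distinct clusters that reach the
boundary of $A(z;r,R)$. With $d=|y-z|$, the events $F_u(y;1,d/4)$,
$F_u(z;r,d/2)$ and $F_u(z;2d,R)$ then hold. They are independent of
each other and of $p_y$. Hence
\[
P[F_u(z;r,R)]\le\frac{\pi(R)}{\pi(r)}
\Big[C+CD^3u\sum_{d\le R}d\,\pi(d)\Big]
\le\frac{\pi(R)}{\pi(r)}\,[C+CD^3\kappa].
\]
Taking $D\ge2C$ and then $\kappa$ small closes the induction. $\square$
\medskip

For $n\ge1$ let $r_n=\lfloor\kappa'\xi n^{-1/a}\rfloor$. By (F1) we can
fix $\kappa'\le1/2$ so that $n\delta\,r_n^2\pi(r_n)\le\kappa$ for all
$n$. Note that $\sum_nr_n\le\xi$. Define
\[
I_n(z)=F_{n\delta}(z;1,r_n),
\]
which is the sure event if $r_n=0$. These events increase with $n$ and
do not depend on $p_z$. Lemma 1 and (F1) give
\begin{equation}
P[I_n(z)]\le C\pi(r_n)\le Cn^{2/a}\pi(\xi).
\label{one}
\end{equation}
For two sites at distance $d\ge1$ we have
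\begin{equation}
P[I_n(x)\cap I_n(z)\mid p_x,p_z]\le C\pi(r_n)\,\pi(\min(d,r_n)).
\label{two}
\end{equation}
Indeed, for $d<r_n/2$ apply Lemma 1 to the disjoint annuli
$A(x;1,d/3)$, $A(z;1,d/3)$ and $A(x;2d,r_n)$. For larger $d$ use
$A(x;1,r_n/5)$ and $A(z;1,r_n/5)$. None of these contains $x$ or $z$,
and empty annuli are omitted. For $R\ge\xi$, the sum of the right side
of Eq.~(\ref{two}) over $z\in\Lambda(x,R)$ is at most
\begin{equation}
CR^2\pi(r_n)^2\le Cn^{4/a}R^2\pi(\xi)^2 .
\label{sum}
\end{equation}

These events describe the sites that a path cannot avoid. Let $z$ lie
on a path $\gamma$. A {\it bypass} of $z$, of level $p$ and radius $r$,
is a path in $A(z;1,r)$ with $p$-open interior sites that joins a site
of $\gamma$ before $z$ to a site of $\gamma$ after $z$. If $\gamma$ is
$(p_c+u)$-open and its ends are outside $\Lambda(z,r)$, then
\begin{equation}
\text{no bypass of level $p_c-u$ and radius $r$}
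\quad\Longrightarrow\quad F_u(z;1,r).
\label{bypass}
\end{equation}
To see this, take the admissible set formed by $\gamma$ and all
$(p_c-u)$-open sites. The two pieces of $\gamma$ that leave $z$ lie in
different clusters of the annulus.

Let $n_k(z)$ be the least $n\ge k$ with $p_z>p_c-n\delta$. The next
lemma lets us bound energies by counting four-arm sites, an idea used
for critical first-passage percolation in Ref.~\cite{DLW17}.

\medskip
{\bf Lemma 2.} {\it Let $k\ge1$, and let $\gamma$ be a
$(p_c+k\delta)$-open path with some sites marked. There is a path with
the same ends on which every site $z$, other than the unmarked sites of
$\gamma$, has the following properties.

(a) It is within distance $\xi$ of a marked site, and is no higher than
the highest marked site.

(b) It is marked, or $p_z\le p_c-k\delta$.

(c) If it is farther than $\xi$ from both ends, then $I_{n_k(z)}(z)$
holds.}

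{\it Proof.} Call a site free unless it is an unmarked site of
$\gamma$. We modify the path in stages $n=k,k+1,\dots$ In stage $n$, as
long as some free site of the path higher than $p_c-n\delta$ has a
bypass of level $p_c-n\delta$ and radius $r_n$, we take that bypass and
erase loops. Each move reduces the number of sites higher than
$p_c-n\delta$, so the stage ends. Nothing happens once $r_n=0$.

Sites added in stage $n$ trigger no move in that stage. They therefore
lie within $r_n$ of a free site that was present at its start, and are
lower than that site. This gives (a) and (b). A free site $z$ of the
final path with $n_k(z)=n$ is too high to have been added in stage $n$
or later. It was thus on the path at the end of stage $n$, with no
bypass, and Eq.~(\ref{bypass}) gives (c). $\square$
\medskip

{\it Proof of the upper bound in Theorem 1.} For $\beta\le1$ the length
$\xi$ is a constant and there is nothing to prove, so let
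$\delta=1/\beta\le1$. Put $R_0=\lfloor L^{3/4}\rfloor$ and
$u_0=u(R_0)$. Our assumption on $L$ ensures that $u_0\le\delta$ and
$\xi\le R_0$. Let $G$ be the event that there is no $(p_c-u_0)$-open
crossing. By (F2) it fails with probability at most
$Ce^{-cL^{1/4}}$. Since a blocked site is the highest site of a
crossing, on $G$ no $(p_c-u_0)$-open site is ever blocked.

Assume $G$. Let $x$ be a blocked site farther than $3R_0$ from the two
end rows, and let $\gamma$ be the optimal path at the step that blocks
$x$. Let $k\ge1$ be the least integer with $p_x\le p_c+k\delta$. Then
$\gamma$ is $(p_c+k\delta)$-open, and $w(p_x)\ge e^{k-2}$. Put
$R_k=\min(\xi e^{k/4},R_0)$ and
\[
Z_k=\sum_{0<|z-x|\le2R_k}w(p_z)\,{\bf 1}[p_z\le p_c]\,
{\bf 1}[I_{n_k(z)}(z)\cap I_{n_k(z)}(x)].
\]
Let $E_k$ be the event that $I_k(x)$ holds and that no
$(p_c-u_0)$-open circuit in $A(x;\xi+1,R_k)$ surrounds $x$. We claim
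that
\begin{equation}
E_k\ \text{holds, or}\quad Z_k\ge e^{k-2}.
\label{alt}
\end{equation}

Suppose first that, for some $n\ge k$, the site $x$ has a bypass of
level $p_c-n\delta$ and radius $r_n$. Choose one with the largest such
$n$, called $n^*$. Then $I_{n^*+1}(x)$ holds by Eq.~(\ref{bypass}). If
there is no such $n$, then $I_k(x)$ holds. Unless $E_k$ occurs, there
is then a circuit as above. It meets both halves of $\gamma$, and we
choose an arc of it as the bypass.

In either case, divert $\gamma$ along the bypass, erase loops, mark the
new sites and apply Lemma 2. The resulting crossing avoids $x$. Its
sites outside $\gamma$ are $(p_c-u_0)$-open, hence unblocked. Since
$\gamma$ is optimal, their total energy is at least $w(p_x)$. Each such
site $z$ lies within $2R_k$ of $x$ and satisfies $I_{n_k(z)}(z)$. The
event $I_{n_k(z)}(x)$ also holds, because $n_k(z)\ge n^*+1$ in the
first case and $n_k(z)\ge k$ in the second. So $Z_k\ge w(p_x)$, which
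proves Eq.~(\ref{alt}).

The two conditions in $E_k$ are independent of each other and of $p_x$.
By Eq.~(\ref{one}), and (F2) applied to dyadic annuli,
\[
P[E_k\mid p_x]\le Ck^{2/a}\pi(\xi)\,(\xi/R_k)^c .
\]
The integral of $w$ over the heights $p_z\le p_c$ with $n_k(z)=n$ is at
most $\delta$ for $n=k$, and at most $\delta e^{1-n}$ for $n>k$.
Equations (\ref{two}), (\ref{sum}) and (\ref{reg}) then give
\[
\langle Z_k\mid p_x\rangle\le Ck^{4/a}\delta R_k^2\pi(\xi)^2
\le Ck^{4/a}e^{k/2}\pi(\xi).
\]
Each value of $k\le\beta+1$ confines $p_x$ to an interval of length at
most $2\delta$. By Markov's inequality,
\[
P[G,\ x\text{ blocked}]\le C\delta\pi(\xi)\sum_{k\le\beta+1}k^{4/a}
\left[e^{-ck}+(\xi/R_0)^c\right]\le C\xi^{-2}
\]
when $L\ge C(1+\beta)^C$. The sites near the end rows and the failure
of $G$ add at most $CL^{7/4}\le C(L/\xi)^2$ to $\langle M_t\rangle$.
$\square$
\medskip

The lower bound uses the dynamics only through one observation. Let
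$T_q$ be the least energy of a $q$-open crossing of the undamaged
lattice, and let $S_q$ be the final set of blocked sites higher than
$q$.

\medskip
{\bf Lemma 3.} {\it Every crossing that avoids $S_q$ has energy at
least $T_q$.}

{\it Proof.} The crossing is eventually destroyed, so some $q$-open
site gets blocked. Just before this first happens, the crossing is
still intact. The highest site of the optimal path at that step is
$q$-open, so this path has energy at least $T_q$. $\square$
\medskip

We next show that $T_q$ is much larger than $L/\xi$ when $q$ is close
enough to $p_c$. The argument adapts the method of straight runs of
Aizenman and Burchard \cite{AB99}, which was applied to critical
geodesics in Ref.~\cite{DT16}. For integers $m$ and $J$ put
\[
N=m^J,\qquad \ell=N\xi,\qquad q=p_c+u(\ell).
\]
For large $N$ we have $q\le p_c+\delta$.

\medskip
{\bf Lemma 4.} {\it There are constants $m$ and $s>1$ such that, for
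every fixed large $J$, the probability that $T_q\ge cN^sL/\ell$ tends
to one as $L/\ell\to\infty$, uniformly in $\beta$. The constant $c$
does not depend on $J$.}

{\it Proof.} Lift a $q$-open crossing to a polygonal curve in the
plane, and use Euclidean distances. For $r=m^i\xi$ with $1\le i\le J$,
cut the curve each time the diameter of the current piece reaches $r$,
and discard the remainder. The number $K(r)$ of arcs obtained is the
largest possible number of nonoverlapping arcs of diameter at least
$r$. For large $L/\ell$ we have $K(r)\ge L/2r$.

For $i=1$, call an arc exceptional if its interior sites are
$(p_c-\delta)$-open. For $i\ge2$, call it exceptional if it has points
$y_1,y_2$ at distance $r$ such that every point $y$ of the arc between
them satisfies
\begin{equation}
\|y-y_1\|+\|y-y_2\|<r+2r/m .
\label{straight}
\end{equation}
Tile the plane with squares of side $r$. Let $g$ bound the probability
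that some exceptional arc with $q$-open interior sites starts in a
given square. For $i=1$, (F2) allows $g=Ce^{-cm}$. For $i\ge2$, the
piece between $y_1$ and $y_2$ stays within $2r/\sqrt m$ of the segment
joining them. Rounding $y_1,y_2$ to a grid of mesh $r/\sqrt m$ leaves
$Cm^2$ possibilities. For each of them, the arc crosses $c\sqrt m$
prescribed disjoint annuli of size $Cr/\sqrt m$. Thus (F2) allows
$g=Cm^2e^{-c\sqrt m}$. Fix $m$ so that $18\sqrt g\le1/2$ in both cases.

There are at most $C(L/r)9^K$ possible sequences of starting squares
for $K$ arcs, and at most $2^K$ choices of the exceptional ones.
Different arcs have disjoint interiors, so the van den Berg--Kesten
inequality \cite{BK85} applies. The probability that some $q$-open
crossing has at least half of its arcs exceptional is therefore at most
\[
C\,(L/r)\sum_{K\ge L/2r}(18\sqrt g)^K .
\]
Summed over the $J$ scales, this tends to zero as $L/\ell\to\infty$.
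Assume from now on that no such crossing exists at any scale.

For $i\ge2$, every arc contains $m$ nonoverlapping arcs of diameter
$r/m$. An arc that is not exceptional contains $m+1$ of them, as one
sees by splitting it at a point $y$ that violates
Eq.~(\ref{straight}). Hence $K(r/m)\ge(m+1/2)K(r)$, and
$K(m\xi)\ge(m+1/2)^{J-1}L/2\ell$. At least half of the arcs at the
smallest scale have an interior site higher than $p_c-\delta$, of
energy at least $e^{-1}$. The lemma follows with
$s=\ln(m+1/2)/\ln m$. $\square$
\medskip

{\it Proof of the lower bound in Theorem 1.} We construct crossings
that avoid $S_q$ and are cheap unless many sites are blocked. Until $N$
is fixed at the end, all constants are independent of $N$. For a set of
sites $B$, define
\[
Y(B)=\sum_{z\in B}w(p_z)\,{\bf 1}[p_z\le p_c+\delta]\,
{\bf 1}[I_{n_1(z)}(z)].
\]
A contributing site with $n_1(z)=n$ has energy at most $e^{2-n}$, and
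its height lies in an interval of length at most $2\delta$. Summing
Eqs.~(\ref{one})--(\ref{sum}) over $n$, with the triangle inequality
for the second moment, we get
\begin{equation}
\langle Y(B)\rangle\le C|B|/\xi^2,\qquad
\langle Y(\Lambda(v,R))^2\rangle^{1/2}\le C(R/\xi)^2\quad(R\ge\xi).
\label{Y}
\end{equation}

Draw $\lfloor L/\ell\rfloor$ vertical lines at spacing $\ell$, each
extending between $\ell$ and $2\ell$ beyond both end rows. Divide them
into segments $\sigma_v$ of length $\ell$, labeled by their lower ends
$v$. We consider two kinds of circuit around $\sigma_v$.

A {\it thin} circuit is $(p_c+\delta)$-open and stays within distance
$b=\lceil C\xi\ln N\rceil$ of $\sigma_v$. By (F2), one exists except
with probability $CNe^{-cb/\xi}\le N^{-4}$. Let $B_v$ be the set of
sites within $b+\xi$ of $\sigma_v$. Then
$\langle Y(B_v)\rangle\le CN\ln N$.

A {\it thick} circuit is a $q$-open circuit around $A(v;R_v,2R_v)$,
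where $R_v$ is the least of $2\ell,4\ell,\dots$ for which one exists.
By (F2), $P[R_v=2^j\ell]\le C\exp(-c2^j)$ for $2^j\ell\le L/10$.
Moreover, all $R_v$ are at most $L/10$ with probability tending to one
as $L/\ell\to\infty$. We work on this event.

Call $v$ {\it spoiled} if it has no thin circuit or if $B_v$ contains a
blocked site. Choose a thick circuit for each spoiled $v$, and a thin
circuit for every other $v$. None of the chosen circuits meets $S_q$.

Fix one vertical line, lift its circuits to the plane, and keep those
whose interiors are maximal under inclusion. These interiors still
cover the line. Two such circuits with overlapping interiors must
intersect, since disjoint circuits have nested or disjoint interiors.
Their union is therefore connected, and it contains a
$(p_c+\delta)$-open path whose ends are at least $\ell$ below and above
the sample. Mark all its sites and apply Lemma 2 with $k=1$. By
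property (b), the new path also avoids $S_q$. It contains a crossing,
so Lemma 3 and properties (a) and (c) give
\begin{equation}
T_q\le\sum_{v\text{ on the line}}
\Big[Y(B_v)+{\bf 1}[v\text{ spoiled}]\,Y(\Lambda(v,3R_v))\Big].
\label{line}
\end{equation}

Let $\phi_v$ be the probability that $v$ is spoiled. By
Eq.~(\ref{Y}) and the Cauchy--Schwarz inequality, the mean of the
second term in the bracket is at most
\[
\sum_jC4^jN^2\,P[v\text{ spoiled},\,R_v=2^j\ell]^{1/2}
\le CN^2\phi_v^{1/4}.
\]
Now sum Eq.~(\ref{line}) over the lines, take means and use Lemma 4.
Let $\phi$ be the average of the $\phi_v$. By concavity, once $L/\ell$
exceeds a constant depending on $N$,
\[
cN^s\le CN\ln N+CN^2\phi^{1/4}.
\]
Since $s>1$, we can fix $N$, independently of $\beta$, so large that
this forces $\phi\ge2N^{-4}$. On the other hand, each site lies in a
bounded number of the sets $B_v$, so
\[
\phi\le N^{-4}+C\langle M_t\rangle(\ell/L)^2 .
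\]
Hence $\langle M_t\rangle\ge cN^{-6}(L/\xi)^2$. In the remaining case
$L/\xi$ is bounded, and $M_t\ge1$ suffices. $\square$
\medskip

We turn to the crossover, where $L$ need not be large compared with
$\xi$ and the damage near the backbone has to be counted as well.

\medskip
{\it Proof of Theorem 2.} The preceding arguments apply to bonds with
two changes of wording. Closed paths lie on the dual lattice, and a
bypass of a bond $e$ is a path of open bonds, avoiding $e$, between
vertices of $\gamma$ on opposite sides of $e$. This gives
Eq.~(\ref{main}).

Merge both end rows into a single vertex and take the minimum spanning
tree. Undoing the merger gives a forest that attaches each vertex
either to the bottom or to the top. Let $W$ be the set of bonds between
the two classes, which is the watershed cut \cite{Cousty09}. A blocked
bond is the highest bond of a cycle in the merged graph, so forest
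bonds are never blocked. Each $f\in W$ forms a crossing together with
two forest paths, and $f$ is the highest bond of this crossing. Thus
$f$ belongs to every separating set of blocked bonds. Since $W$ itself
separates, it is the unique backbone, whatever the value of $\beta$.
This is the identification argued in Ref.~\cite{Schrenk12}. Both
classes are connected, so $W$ is dual to a single circuit around the
cylinder, and $M_b\ge L$.

To prove Eq.~(\ref{cross}), take $u_0$ and $G$ as before and put
\[
\eta=\max(3\beta^{-1}\ln L,\ u_0).
\]
A path has fewer than $L^2$ bonds, so every $(p-\eta)$-open path has
energy less than $w(p)$. We may assume that $L$ is large and $\eta$ is
small. Otherwise either $L$ is bounded or $\xi\le C(\ln L)^{1/a}$, and
Eq.~(\ref{cross}) is trivial. We ignore events of probability
$O(L^{-10})$, including the failure of $G$.

Let $u$ run over $2\eta,4\eta,\dots,u_*$, where $u_*\asymp\eta^{a/8}$,
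and put $r(u)=\xi(u)\ln^2L$. Note that $r(u)\le CL^{3/4}\ln^2L$. By
(F2) we may assume that all rectangles of size $r(u)/10$ by $r(u)$ that
meet the sample have $(p_c+u/2)$-open crossings in the long direction.
These form a connected mesh. Hence every path of diameter $r(u)$ in the
sample contains a vertex joined to an end row by a $(p_c+u/2)$-open
path. By the minimax property of the minimum spanning tree, the forest
path of that vertex is also $(p_c+u/2)$-open.

Let $e$ be a blocked bond with $p_e>p_c+u$, and let $\gamma$ be the
optimal path at the step that blocks it. Follow $\gamma$ from $e$ in
either direction, up to distance $r(u)$ or to its end. We find vertices
$y_-$ before $e$ and $y_+$ after $e$ whose forest paths are
$(p_c+u/2)$-open, and so have energy less than $w(p_e)$. If $y_-$ were
attached to the top, leaving $\gamma$ along its forest path would give
a cheaper unblocked crossing. So $y_-$ is attached to the bottom, and
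likewise $y_+$ to the top. Therefore $\gamma$ contains a bond $f\in W$
between them. The forest crossing through $f$ is still intact and
cannot be cheaper than $\gamma$. We conclude that
\begin{equation}
|e-f|\le Cr(u),\qquad p_e-\eta<p_f\le p_e .
\label{partner}
\end{equation}
We now count the blocked bonds in three ranges of height.

First consider $p_e\le p_c+2\eta$. On $G$, every blocked bond has
$p_e>p_c-\eta$. It has no bypass of level $p_c-2\eta$, since such a
bypass would be unblocked and cheaper. Let $d_e$ be its distance to the
end rows. By Eq.~(\ref{bypass}), if $p_e\le p_c+u$ with $u\ge2\eta$,
then $F_u(e;1,\rho)$ holds for all $\rho<\min(d_e,L/3)$. Lemma 1 gives
\begin{equation}
P[G,\ e\text{ blocked},\ p_e\le p_c+u]\le Cu\,\pi(\min(d_e,\xi(u))).
\label{low}
\end{equation}
Since $\sum_d\pi(d)$ converges, the mean count in the first range is at
most
\[
C[L/\xi(2\eta)]^2+C\eta L
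\le C(\ln L)^{2/a}(L/\xi)^2+CL^{1/2}+C\eta L .
\]

Next consider $p_c+u<p_e\le p_c+2u$ with $u<u_*$. Put
$\rho=\lfloor\xi(u)^{(2-a)/(4-a)}\rfloor$. Bonds with $d_e\le\rho$
contribute at most $CuL$ on average, by Eq.~(\ref{low}). Every other
blocked bond in this range is a {\it candidate}, meaning that
$|p_e-p_c|\le2u$ and $F_{2u}(e;1,\rho)$ holds. By Lemma 1 and (F1), a
bond is a candidate with probability at most
\[
Cu\,\pi(\rho)\le C\xi(u)^{-2}[\xi(u)/\rho]^{2-a}\le C\rho^2/\xi(u)^2 .
\]
Split the bonds of a box of side $Cr(u)$ into $C\rho^2$ sublattices of
spacing $C\rho$. Within each sublattice these events are independent,
and the mean number of candidates is at most $C\ln^4L$. By Chernoff's
bound we may assume that every such box has at most $C\rho^2\ln^4L$
candidates.

By Eq.~(\ref{partner}), the bonds being counted lie within $Cr(u)$ of
the circuit dual to $W$. They are therefore covered by $CM_b/r(u)$ such
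boxes, and their number is at most
\[
CM_b\,\xi(u)^{-a/(4-a)}\ln^2L\le CM_b\,u^c\ln^2L .
\]
Summing over $u$, the second range contributes at most
$C\eta^c\langle M_b\rangle\ln^2L$.

Finally consider $p_e>p_c+u_*$ and $e\notin W$. Put $t=p_c+u_*/2$ and
$r=r(u_*)\le C\eta^{-1/8}\ln^2L$. Condition on the values of
$\min(p,t)$ for all bonds. This determines the $t$-open part of the
forest. It therefore determines the sets $U$ and $V$ of vertices
attached to the bottom and to the top by $t$-open forest paths. Let $H$
be the set of bonds within $Cr$ of both $U$ and $V$. Each bond of $H$
is within $Cr$ of $W$, so $|H|\le Cr^2M_b$.

The bond $e$ lies in $H$, because $y_-\in U$ and $y_+\in V$. By
Eq.~(\ref{partner}) there is another bond $f$ within $Cr$ of it with
$p_f>t$ and $|p_e-p_f|<\eta$. Conditionally, the heights above $t$ are
independent and uniform in $(t,1)$. The mean number of such pairs is
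thus at most
\[
C\eta r^2\langle|H|\rangle\le C\eta r^4\langle M_b\rangle
\le C\eta^{1/2}\langle M_b\rangle\ln^8L .
\]
Adding the three ranges, and using $M_b\ge L$ and $u_0\le CL^{-c}$, we
obtain Eq.~(\ref{cross}). $\square$
\medskip

Theorem 2 fixes the crossover of the bond model. Suppose that
$\langle M_b\rangle=L^{D_b+o(1)}$ and $\xi=\beta^{\nu+o(1)}$, and let
$\beta=L^x$ with $x>0$. By the lower bound in Eq.~(\ref{main}), the
ratio $\langle M_t\rangle/\langle M_b\rangle$ diverges for $x<\alpha$.
By Eq.~(\ref{cross}), it tends to one for $x>\alpha$. Here
\begin{equation}
\alpha=\frac{2-D_b}{2\nu}.
\end{equation}
The accepted values $D_b\approx1.22$ and $\nu=4/3$ give
$\alpha\approx0.29$. Even with no assumption on exponents, $M_b\ge L$
and Eq.~(\ref{reg}) show that the ratio tends to one for
$\beta\ge L^{1/2}$. This excludes $\alpha\approx0.59$ for bonds.

In conclusion, a large planar system whose optimal paths fail one after
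another loses of the order of one site per correlation area. This
proves that the damage is extensive at every finite disorder, and it
replaces $\theta\approx4/3$ by $\theta=2\nu$, which is exactly $8/3$ on
the triangular lattice. For bonds, the relation
$\alpha=(2-D_b)/\theta$ proposed in Ref.~\cite{Andrade09} holds with
this corrected $\theta$. We expect the same crossover for sites, but
our proof of it uses a spanning forest that is never damaged, and does
not cover that case. The exact value of $D_b$ is not determined here,
and the extension to three dimensions remains open.

\end{document}
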